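\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\aF}{\mathbb{F}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\sh}{\bar{\Sigma}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the classification of irreducible generic $\VI$-modules}
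\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Nagpal's classification of the irreducible generic $\VI$-modules in non-describing characteristic. The proof uses one shift functor and one explicit operator built from the trace. It needs neither noetherianity, nor the shift theorem, nor any derived functor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsubsection*{Notation} Throughout, $\aF$ is a field with $q$ elements, $\GL_d = \GL_d(\aF)$, and $\bk$ is a field whose characteristic does not divide $q$. Representations of $\GL_d$ denoted by $\Theta$ are finite dimensional over $\bk$.

\medskip

Write $\VI$ for the category whose objects are finite dimensional $\aF$-vector spaces and whose morphisms are linear injections. A {\bf $\VI$-module} is a functor $M$ from $\VI$ to $\bk$-vector spaces, and $f_\star$ denotes its value on a morphism $f$. An element of $M(X)$ is {\bf torsion} if some $f_\star$ kills it. The category $\Mod_{\VI}^{\gen}$ of {\bf generic $\VI$-modules} is the Serre quotient of $\Mod_{\VI}$ by the modules all of whose elements are torsion. It comes with a localization functor $\rT \colon \Mod_{\VI} \to \Mod_{\VI}^{\gen}$, which has a right adjoint $\rS$. A representation $\Theta$ of $\GL_d$ gives rise to the {\bf induced} module
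\[ \cI(\Theta) = \bk[\Hom_{\VI}(\aF^d, -)] \otimes_{\bk[\GL_d]} \Theta. \]
Let $\cK(\Theta) \subset \cI(\Theta)$ be the intersection of the kernels of all maps from $\cI(\Theta)$ to $\VI$-modules generated in degrees $<d$, and put $\rL(\Theta) = \rT(\cK(\Theta))$. Our purpose is to give a short proof of the main theorem of \cite{VI2}.

\begin{theorem}[{Nagpal \cite[Theorem~1.1]{VI2}}]
\label{thm:main}
If $\Theta$ is an irreducible representation of $\GL_d$, then $\rL(\Theta)$ is irreducible and is the socle of $\rT(\cI(\Theta))$. The resulting map
\[ \rL \colon \bigsqcup_{d \ge 0} \Irr(\Mod_{\bk[\GL_d]}) \to \Irr(\Mod_{\VI}^{\gen}) \]
on isomorphism classes of irreducibles is a bijection.
\end{theorem}

The proof also shows that $\rT(N)$ has finite length when $N$ is finitely generated. With a little more work, it recovers Nagpal's description of the saturation of $\rL(\Theta)$. A module is {\bf semi-induced} if it is a finite iterated extension of induced modules.

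\begin{theorem}[{\cite[Theorem~1.3(a)]{VI2}}]
\label{thm:saturation}
For an irreducible representation $\Theta$ of $\GL_d$, let $\cL(\Theta)$ be the intersection of the kernels of all maps from $\cI(\Theta)$ to semi-induced modules generated in degrees $<d$. Then $\rS(\rL(\Theta)) = \cL(\Theta)$.
\end{theorem}

\begin{remark}
Nagpal goes on to bound the regularity of $\cL(\Theta)$ and the range in which its dimension is polynomial in $q^n$, using \cite{VI1} and \cite{GL}. These estimates are not part of Theorem~\ref{thm:main}, and we do not reprove them.
\end{remark}

\subsection{The main idea}
Let $\Theta$ be an irreducible representation of $\GL_d$. We prove two statements directly from the definitions.
\begin{enumerate}[\rm \indent (A)]
\item Modulo torsion, every proper quotient of $\cI(\Theta)$ embeds in a module that is finitely generated in degrees $<d$ (\S\ref{sec:shift}).
\item For $0 \ne \theta \in \Theta$, the element
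\[ z(\theta) = \sum_{\tr a = 0} [\gamma_a] \otimes \theta - \sum_{\tr a = 1} [\gamma_a] \otimes \theta \in \cI(\Theta)(\aF^{2d}) \]
is nonzero and lies in $\cK(\Theta)$. Here $a$ runs over $d \times d$ matrices and $\gamma_a(w) = (w, aw)$ (\S\ref{sec:trace}).
\end{enumerate}
By (A), every nonzero subobject of $\rT(\cI(\Theta))$ contains $\rL(\Theta)$, and by (B), $\rL(\Theta) \neq 0$. So $\rL(\Theta)$ is irreducible and is the socle. Induction on $d$, using (A) again, shows that there are no other irreducibles. The operator $z$ tells them apart.

The reason for (A) is that a suitable shift of $\cI(\Theta)$ is the direct sum of $\cI(\Theta)$ and a module generated in lower degrees. A large enough shift moves any given nonzero relation into degree $d$. There it eliminates the whole summand $\cI(\Theta)$, because $\Theta$ is irreducible.

\subsection{The case of $\FI$-modules}
The same proof classifies the irreducible generic $\FI$-modules over an arbitrary field, a result also due to Nagpal \cite{VI2}. Remark~\ref{rem:FI} lists the changes.

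\subsection{Relations to earlier work}
The proof in \cite{VI2} constructs a cofinal chain of submodules of $\cI(\Theta)$ and shows, by an identity for averages over unipotent groups, that the chain is constant modulo torsion. It then appeals to the shift theorem and the theory of local cohomology from \cite{VI1}, which depend on the noetherianity theorem of \cite{PS, SS}.

The closest work is Ganapathy's recent proof \cite{Gan}, which removes the cofinal chain. He derives the classification from eleven axioms on an abelian category, taking the structure theory of \cite{VI1} as input. The axioms include local noetherianity, finiteness and vanishing of Ext groups, and the existence of embeddings into semi-induced objects. His framework also describes injective objects and applies to other categories. The deduction of irreducibility from (A) and the nonvanishing of $\rL(\Theta)$ already appears in \cite[\S 2.2]{Gan}, where (A) is a consequence of the axioms. Our contribution is that both inputs have direct proofs of a few lines, so that no structure theory is needed. In fact, a form of the shift theorem follows from our proof of (A); see Proposition~\ref{prop:shift-theorem}.

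Several ideas are borrowed. Our shift is a variant of the functor $\sh$ of \cite{VI1}, and Lemmas~\ref{lem:exact}, \ref{lem:split} and \ref{lem:induced} are versions of elementary facts found there. Using one relation to eliminate an irreducible top-degree summand after a shift is a linear analogue of Draisma's method for polynomial functors \cite{Dr}; see also the embedding theorem of \cite{BDES}. The operator $z$ replaces the products $\prod (\id - \sigma_v)$ of \cite{VI2}, whose $\FI$ counterparts occur in \cite{CE}. Its form was suggested by the rank theory of Gurevich and Howe \cite{GH}, in which a nontrivial additive character composed with the trace detects representations of rank at least $d$.

\section{Lowering the degree of a proper quotient of an induced module}
\label{sec:shift}

Let $\Theta$ be a representation of $\GL_d$. Sorting the injections $\aF^d \to X$ by their images gives
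\begin{equation}
\label{eq:components}
\cI(\Theta)(X) = \bigoplus_{W \subset X,\ \dim W = d} \Theta_W, \qquad \text{where } \Theta_W = \cI(\Theta)(W).
\end{equation}
A morphism $f$ carries $\Theta_W$ isomorphically onto $\Theta_{f(W)}$. In particular, $\cI(\Theta)$ is torsion-free, it is generated by $\cI(\Theta)(\aF^d) = \Theta$, and it is exact as a functor of $\Theta$.

Fix an object $C$ of $\VI$. For a linear map $a \colon C \to X$, let $u_a$ be the automorphism $(x,c) \mapsto (x + a(c), c)$ of $X \oplus C$. These automorphisms form a group $U_C(X)$ whose order is a power of $q$. We define the {\bf shift} of a $\VI$-module $M$ by taking coinvariants:
\[ (\sh^C M)(X) = M(X \oplus C)_{U_C(X)}. \]
For a morphism $f \colon X \to Y$ we have $(f \oplus \id) u_a = u_{fa} (f \oplus \id)$. So $(f \oplus \id)_\star$ passes to coinvariants and makes $\sh^C M$ a $\VI$-module. The inclusions $i \colon X \to X \oplus C$ give a natural map $\eta \colon M \to \sh^C M$.

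The assumption on the characteristic of $\bk$ enters only through the next lemma.

\begin{lemma}
\label{lem:exact}
The functor $\sh^C$ is exact, and the kernel of $\eta \colon M \to \sh^C M$ is torsion.
\end{lemma}

\begin{proof}
The order of $U_C(X)$ is invertible in $\bk$. Hence taking coinvariants is exact, and invariants map isomorphically onto coinvariants. For $x \in M(X)$ the element $i_\star x$ is invariant, since $u_a i = i$. So $\eta(x) = 0$ implies $i_\star x = 0$.
\end{proof}

\begin{lemma}
\label{lem:split}
We have $\sh^C \cI(\Theta) = \cI(\Theta) \oplus J$, where $J$ is finitely generated in degrees $<d$. On an object $X$, the projection $\pi$ to the first summand takes the class of $\sum_{W \subset X \oplus C} \theta_W$ to $\sum_{W \subset X} \theta_W$.
\end{lemma}

\begin{proof}
Split the sum \eqref{eq:components} for $X \oplus C$ into the terms with $W \subset X$ and the terms with $W \not\subset X$. This splitting is respected by $U_C(X)$ and by the maps $f \oplus \id$. The first part is $\cI(\Theta)(X)$, with trivial action of $U_C(X)$. Let $J(X)$ be the coinvariants of the second part.

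Suppose $W \not\subset X$. Put $Y = W \cap X$, so that $\dim Y < d$, and let $D \ne 0$ be the image of $W$ in $C$. Choose a linear section $c \mapsto (s(c), c)$ of $W \to D$, and extend $-s$ to a linear map $a \colon C \to X$. Then $u_a(W) = Y \oplus D \subset Y \oplus C$. Thus the image of $\Theta_W$ in $J(X)$ equals that of $\Theta_{Y \oplus D}$, which comes from $J(Y)$. So $J$ is generated by the finite dimensional spaces $J(\aF^e)$ with $e<d$.
\end{proof}

The following proposition and Lemma~\ref{lem:exact} give statement (A).

\begin{proposition}
\label{prop:drop}
Suppose that $\Theta$ is irreducible and that $0 \neq M \subset \cI(\Theta)$. For every $C$ of large enough dimension:
\begin{enumerate}[\rm \indent (a)]
\item $\pi$ maps $\sh^C M$ onto $\cI(\Theta)$;
\item $\sh^C(\cI(\Theta)/M)$ is finitely generated in degrees $<d$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $M$ is nonzero and torsion-free, $M(\aF^d \oplus C)$ contains a nonzero element $x = \sum_W \theta_W$ once $\dim C$ is large. After moving $x$ by an automorphism of $\aF^d \oplus C$, we may assume that its component at $W = \aF^d$ is nonzero. The map $\pi$ takes the class of $x$ in $(\sh^C M)(\aF^d)$ to this component, which generates $\cI(\Theta)$ because $\Theta$ is irreducible. This proves (a).

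By (a), we have $\sh^C M + J = \sh^C \cI(\Theta)$. Hence $\sh^C(\cI(\Theta)/M) = \sh^C\cI(\Theta)/\sh^C M$ is a quotient of $J$, which proves (b).
\end{proof}

\section{An operator that vanishes on modules generated in lower degrees}
\label{sec:trace}

Fix $d \ge 0$. For $a \in \End(\aF^d)$, let $\gamma_a \colon \aF^d \to \aF^d \oplus \aF^d$ be the injection $w \mapsto (w, aw)$. For a $\VI$-module $N$, define
\[ z = \sum_{\tr a = 0} (\gamma_a)_\star - \sum_{\tr a = 1} (\gamma_a)_\star \ \colon\ N(\aF^d) \to N(\aF^d \oplus \aF^d), \]
and let $Z_d(N)$ be the image of $z$. We have $\gamma_a g = (g \oplus g)\gamma_{g^{-1} a g}$ for $g \in \GL_d$. So $z$ is $\GL_d$-equivariant for the diagonal action on $\aF^d \oplus \aF^d$. It also commutes with all maps of $\VI$-modules. Therefore $Z_d$ is an additive functor from $\VI$-modules to $\bk[\GL_d]$-modules, and it preserves injections and surjections.

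\begin{proposition}
\label{prop:trace}
We have the following:
\begin{enumerate}[\rm \indent (a)]
\item If $N$ is generated in degrees $<d$, then $Z_d(N) = 0$.
\item If $\Theta$ is a representation of $\GL_d$, then $z \colon \Theta \to Z_d(\cI(\Theta))$ is an isomorphism.
\end{enumerate}
In particular, if $0 \ne \theta \in \Theta$, then $z(\theta)$ is a nonzero element of $\cK(\Theta)(\aF^{2d})$.
\end{proposition}

\begin{proof}
Proof of (a). The space $N(\aF^d)$ is spanned by the images of the maps $j_\star$, where $j \colon H \to \aF^d$ is the inclusion of a hyperplane. Given $H$, let $p$ be an idempotent endomorphism of $\aF^d$ with kernel $H$. Then $\tr p = 1$, so $a \mapsto a + p$ is a bijection from the matrices of trace $0$ to those of trace $1$. Since $\gamma_{a+p}\, j = \gamma_a\, j$, the terms of $z j_\star$ cancel in pairs.

Proof of (b). Only for $a = 0$ is the image of $\gamma_a$ equal to $\aF^d \oplus 0$. So the component of $z(\theta)$ at this subspace is $(\gamma_0)_\star \theta$, and $z$ is injective.

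Finally, if $\phi \colon \cI(\Theta) \to N$ is a map to a module generated in degrees $<d$, then $\phi(z(\theta)) = z(\phi(\theta)) = 0$ by (a).
\end{proof}

\section{Classification of irreducibles}
\label{sec:classification}

We use the following formal properties of Serre quotients \cite[Chapitre~III]{Gab}. The functor $\rT$ is exact and essentially surjective, and it kills exactly the torsion modules. Every subobject of $\rT(M)$ is $\rT(M')$ for some $M' \subset M$. If $N$ is torsion-free, every map $\rT(M) \to \rT(N)$ comes from a map $M' \to N$, where $M' \subset M$ and $M/M'$ is torsion.

\subsection{Proof of the main theorem}

\begin{proposition}
\label{prop:socle}
For an irreducible representation $\Theta$ of $\GL_d$, the object $\rL(\Theta)$ is the smallest nonzero subobject of $\rT(\cI(\Theta))$. Hence it is irreducible and is the socle.
\end{proposition}

\begin{proof}
The module $\cK(\Theta)$ is torsion-free, and it is nonzero by Proposition~\ref{prop:trace}. So $\rL(\Theta) \neq 0$. Given $0 \neq M \subset \cI(\Theta)$, choose $C$ as in Proposition~\ref{prop:drop}, and let $M'$ be the kernel of
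\[ \cI(\Theta) \to \cI(\Theta)/M \xrightarrow{\ \eta\ } \sh^C(\cI(\Theta)/M). \]
The target is generated in degrees $<d$, so $\cK(\Theta) \subset M'$. By Lemma~\ref{lem:exact}, $M'/M$ is torsion. Hence $\rL(\Theta) \subset \rT(M') = \rT(M)$.
\end{proof}

\begin{proposition}
\label{prop:length}
If $N$ is finitely generated in degrees $\le d$, then $\rT(N)$ has finite length. Its composition factors have the form $\rL(\Theta)$, where $\Theta$ is an irreducible representation of some $\GL_e$ with $e \le d$.
\end{proposition}

\begin{proof}
We use induction on $d$, starting from $d = -1$, where $N = 0$. The module $N$ is a quotient of a finite direct sum of modules $\cI(\bk[\GL_e])$ with $e \le d$. Since $\cI$ is exact, it follows that
\begin{equation}
\label{eq:devissage}
\parbox{0.8\textwidth}{$N$ has a finite filtration in which each graded piece is a quotient of some $\cI(\Theta)$, with $\Theta$ an irreducible representation of $\GL_e$ and $e \le d$.}
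\end{equation}
So we may assume that $N = \cI(\Theta)$ for such a $\Theta$. By Lemma~\ref{lem:exact}, $\rT(N)/\rL(\Theta)$ embeds in $\rT(\sh^C(N/\cK(\Theta)))$. As $\cK(\Theta) \neq 0$, Proposition~\ref{prop:drop}(b) shows that $\sh^C(N/\cK(\Theta))$ is finitely generated in degrees $<e$ for large $C$. The induction hypothesis applies to this module.
\end{proof}

\begin{proposition}
\label{prop:distinct}
Let $\Theta$ and $\Theta'$ be irreducible representations of $\GL_d$ and $\GL_{d'}$. If $\rL(\Theta) \cong \rL(\Theta')$, then $d = d'$ and $\Theta \cong \Theta'$.
\end{proposition}

\begin{proof}
We may assume $d' \le d$. The embedding $\rL(\Theta) \to \rT(\cI(\Theta'))$ comes from a map $M \to \cI(\Theta')$ with $0 \ne M \subset \cK(\Theta)$. The kernel of this map is torsion, and hence zero. For large $C$, the results of \S\ref{sec:shift} give a surjection and an injection
\[ \cI(\Theta) \twoheadleftarrow \sh^C M \hookrightarrow \sh^C \cI(\Theta') = \cI(\Theta') \oplus J', \]
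where $J'$ is generated in degrees $<d'$. Apply $Z_d$. By Proposition~\ref{prop:trace}, $\Theta$ is a subquotient of $Z_d(\cI(\Theta'))$, which is $0$ if $d'<d$ and is $\Theta'$ if $d' = d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Proposition~\ref{prop:socle}, and $\rL$ is injective by Proposition~\ref{prop:distinct}. Suppose $\rT(M)$ is irreducible. A non-torsion element of $M$ generates a submodule $N$ with $\rT(N) = \rT(M)$. By Proposition~\ref{prop:length}, this object is isomorphic to some $\rL(\Theta)$.
\end{proof}

\begin{remark}
\label{rem:FI}
For $\FI$-modules, replace vector spaces, direct sums and $\GL_d$ by finite sets, disjoint unions and $S_d$. Take $U_C(X)$ to be trivial, so that Lemma~\ref{lem:exact} holds over any field. In Lemma~\ref{lem:split}, every subset of $X \sqcup C$ already has the form $Y \sqcup D$. In \S\ref{sec:trace}, take $z = \sum_{A \subset [d]} (-1)^{|A|} (\gamma_A)_\star$, where $\gamma_A \colon [d] \to [d] \sqcup [d]$ sends $i$ to its second copy if $i \in A$ and to its first copy otherwise. On elements coming from $[d] \setminus \{i\}$, the terms for $A$ and $A \sqcup \{i\}$ cancel. The rest of the proof is unchanged.
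\end{remark}

\subsection{The saturation}
This subsection proves Theorem~\ref{thm:saturation} and is not needed for the classification. Call a module {\bf $d$-filtered} if it is a finite iterated extension of modules $\cI(\Theta)$, where each $\Theta$ is a representation of some $\GL_e$ with $e \le d$. Such a module is semi-induced and is generated in degrees $\le d$.

\begin{lemma}
\label{lem:induced}
The functor $\sh^C$ preserves $d$-filtered modules.
\end{lemma}

\begin{proof}
By exactness, it suffices to consider $\cI(\Theta)$ for a representation $\Theta$ of $\GL_e$ with $e \le d$. As in the proof of Lemma~\ref{lem:split}, the $U_C(X)$-orbit of a subspace $W \subset X \oplus C$ contains a subspace $Y \oplus D$ with $Y \subset X$ and $D \subset C$. It contains only one, since $W \cap X$ and the image of $W$ in $C$ are constant on the orbit. The stabilizer of $Y \oplus D$ consists of the $u_a$ with $a(D) \subset Y$, and it restricts onto $U_D(Y)$. Hence, naturally in $X$,
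\[ (\sh^C \cI(\Theta))(X) = \bigoplus_{D \subset C} \ \bigoplus_{\substack{Y \subset X \\ \dim Y = e - \dim D}} (\Theta_{Y \oplus D})_{U_D(Y)}. \]
For fixed $D$ with $m = e - \dim D \ge 0$, the inner sum is the value at $X$ of the module induced from the representation $(\Theta_{\aF^m \oplus D})_{U_D(\aF^m)}$ of $\GL_m$.
\end{proof}

The next result is a form of the shift theorem of \cite{VI1} with field coefficients.

\begin{proposition}
\label{prop:shift-theorem}
Let $N_1, \ldots, N_r$ be finitely generated in degrees $\le d$. There is a finite composite $F$ of functors $\sh^C$ such that every $F(N_i)$ is $d$-filtered.
\end{proposition}

\begin{proof}
We use induction on $d$, the case $d=-1$ being trivial. Filter each $N_i$ as in \eqref{eq:devissage}, and take $C$ large. If a graded piece is all of $\cI(\Theta)$, its shift is $d$-filtered by Lemma~\ref{lem:induced}. Otherwise its shift is finitely generated in degrees $\le d-1$, by Proposition~\ref{prop:drop}(b). By induction, some composite $F'$ makes all the shifted pieces of the second kind $(d-1)$-filtered. By exactness and Lemma~\ref{lem:induced}, $F = F' \sh^C$ has the required property.
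\end{proof}

We need three more formal facts from \cite[Chapitre~III]{Gab}: the functor $\rS\rT$ is left exact, its values are torsion-free, and the unit $M \to \rS\rT(M)$ has torsion kernel and cokernel.

\begin{proof}[Proof of Theorem~\ref{thm:saturation}]
We drop $\Theta$ from the notation, so that $\cK \subset \cL \subset \cI$. By Propositions~\ref{prop:drop} and \ref{prop:shift-theorem}, some composite $F$ of shifts makes $F(\cI/\cK)$ a $(d-1)$-filtered module. Composing the maps $\eta$ gives a map $\cI/\cK \to F(\cI/\cK)$ with torsion kernel, and this kernel contains $\cL/\cK$. So $\rT(\cL) = \rL(\Theta)$, and it remains to show that $\rS\rT(\cL) = \cL$.

We first check that $\rS\rT(\cI) = \cI$. Let $x \in \rS\rT(\cI)(X)$. For some $C$, the image $y$ of $x$ under $X \to X \oplus C$ lies in $\cI(X \oplus C)$. The two inclusions of $X \oplus C$ in $X \oplus C \oplus C$ agree on $X$, so they take $y$ to the same element. Their images meet in $X$, so \eqref{eq:components} shows that $y$ comes from $\cI(X)$. As $\rS\rT(\cI)$ is torsion-free, we get $x \in \cI(X)$.

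It follows that $\cL \subset \rS\rT(\cL) \subset \cI$, with $\rS\rT(\cL)/\cL$ torsion. But $\cI/\cL$ is torsion-free, because semi-induced modules are. Hence $\rS\rT(\cL) = \cL$.
\end{proof}

\end{document}
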